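\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem \ref{thm: main}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}

\title{Canonical Bochner--K\"{a}hler potentials via a divisibility lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Kol\'a\v{r}, Schmalz and Sykes that describes all Bochner--K\"{a}hler potentials by one implicit equation with a uniquely determined matrix parameter. Bochner flatness says that a certain polynomial is divisible by a fixed quadric, and every further differentiation produces one more factor of that quadric. Counting degrees then shows that a normalised potential is real analytic and is determined by its terms of degree at most six. No CR equivalence theory and no structure equations are used.

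The argument needs only a metric of class $\mathcal C^2$, where $\mathcal C^5$ was assumed before. In particular, Bochner--K\"{a}hler metrics of class $\mathcal C^2$ are real analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curvature of a K\"{a}hler metric consists of a part determined by the Ricci tensor and a trace-free remainder, the Bochner tensor. When the remainder vanishes, the metric is called Bochner flat, or Bochner--K\"{a}hler. Bryant \cite{Br} classified the germs of such metrics by prolonging the structure equations on the unitary coframe bundle and applying an existence and uniqueness theorem of Cartan. Cahen and Schwachh\"ofer \cite{CS} later placed the classification within their theory of special symplectic connections.

A second line of work starts from Webster's identification \cite{We} of the Bochner tensor of a potential $F$ with the Chern--Moser tensor of the rigid hypersurface $\operatorname{Im}w=F(z)$. Rigid hypersurfaces equivalent to the sphere were studied by Stanton \cite{St}, Isaev \cite{Is}, Ezhov and Schmalz \cite{ES}, and Ezhov, Kol\'a\v{r} and Schmalz \cite{EKS}. Following this line, Kol\'a\v{r}, Schmalz and Sykes \cite[Theorem 1]{KSS} obtained the result below for metrics of class $\mathcal C^5$.

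\begin{thmA}
Let $M$ be a complex manifold of dimension $n\ge2$, and let $F$ be a continuous real function near $p\in M$. The following are equivalent.
\begin{enumerate}
\item Near $p$, $F$ is a potential of a Bochner--K\"{a}hler metric of class $\mathcal C^2$.
\item After the addition of a pluriharmonic function, $F(p)=0$ and
\begin{equation}\label{eqn: potential}
\begin{bmatrix} 0& z^* & \frac{\I}{2} \end{bmatrix} \e^{2\I AF}\begin{bmatrix} 1\\ z\\ 0 \end{bmatrix}=0
\end{equation}
in some holomorphic coordinates $z$ centred at $p$, for some matrix
\begin{equation}\label{eqn: matrix}
A=\begin{bmatrix} 0& -2\I a^* & r\\0&\I X& a\\1&0&0\end{bmatrix}
\end{equation}
in which
\begin{itemize}
\item $X$ is a real diagonal matrix with $X_{1,1}\ge\dots\ge X_{n,n}$,
\item $a\in\mathbb R^n_{\ge0}$, with $a_{j+1}=0$ if $X_{j,j}=X_{j+1,j+1}$, and
\item $r\in\mathbb R$.
\end{itemize}
\end{enumerate}
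The germ of the Bochner--K\"{a}hler structure at $p$ determines $A$.
\end{thmA}

We have written out the conventions under which the theorem is proved in \cite{KSS}, where $n\ge2$ and potentials are put in rigid normal form. A normalisation of the potential is needed: a solution of \eqref{eqn: potential} that vanishes at $p$ has a critical point there, whereas the flat potential $|z|^2+\Re z_1$ does not.

The proof in \cite{KSS} rests on Webster's identification, on the theorem that a hypersurface with vanishing Chern--Moser tensor is spherical \cite{CM}, and on the description of the local automorphisms of the sphere. We use none of these, nor Bryant's classification. Their place is taken by an observation about polynomials, Lemma \ref{lem: divisibility}, which we apply twice. Applied to the curvature, it leads to real analyticity. Applied to the difference of two potentials, it shows that $X$, $a$ and $r$ are the only possible moduli. It then remains to differentiate \eqref{eqn: potential} twice, to see that its solutions are Bochner flat. The only analytic tools are the implicit function theorem, the holomorphic Frobenius theorem, and interior regularity for the Laplacian.

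Several ingredients have a history. Writing the second derivatives of a defining function in terms of its first derivatives is the method of Segre families, and Proposition \ref{prop: criterion} is a K\"{a}hler version of the vanishing of Hachtroudi's curvature; see \cite{Ch,Me}. The cubic system \eqref{eqn: cubic} was found by Isaev \cite{Is}, who derived it from the vanishing of the CR curvature. Isaev and Merker \cite{IM} deduced real analyticity from it for $n=1$, by Morrey's theorem on elliptic systems. These two papers are the closest to Section \ref{sec: curvature}. The normal coordinates of Lemma \ref{lem: normal} are Bochner's \cite{Bo}. That the terms of degrees four, five and six control a rigid sphere is known from Chern--Moser theory \cite{ES,EKS}. Our contribution is the direct derivation of the cubic system and of this finite determination from Lemma \ref{lem: divisibility}.

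As a by-product, Bochner--K\"{a}hler metrics that are $\mathcal C^2$ in holomorphic coordinates are real analytic. This is expected, but not proved, in a footnote to the introduction of \cite{Br} and in \cite[Section 2]{KSS}. For related results on hypersurfaces of low regularity in $\C^2$, see Kossovskiy and Zaitsev \cite{KZ}.

The paper is organised as follows. Section \ref{sec: curvature} expresses Bochner flatness as a divisibility condition and proves analyticity. Section \ref{sec: moduli} bounds the moduli, and Section \ref{sec: potentials} completes the proof of Theorem \ref{thm: main}. Section \ref{sec: examples}, which the proof does not use, treats an example and the case $n=1$.

\section{Metric Curvature and Divisibility}\label{sec: curvature}

We work near $0\in\C^n$, $n\ge2$, and sum over repeated indices. Write $\partial_i=\partial/\partial z_i$, $\partial_{\bar\imath}=\partial/\partial\bar z_i$, $F_i=\partial_iF$, and so on. Let $g_{i\bar\jmath}=F_{i\bar\jmath}$ be a K\"{a}hler metric of class $\mathcal C^2$. Since $\Delta F$ is $\mathcal C^2$, the potential $F$ is $\mathcal C^3$. The vector fields
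\[
D^k=g^{k\bar l}\partial_{\bar l}\qquad\text{satisfy}\qquad D^kF_j=\delta^k_j .
\]
They commute, because $[D^k,D^l]$ is a field of type $(0,1)$ that annihilates every $F_j$. A function annihilated by all the $D^k$ is holomorphic. Thus $D^k$ acts as the partial derivative with respect to $F_k$, with holomorphic functions as constants.

For auxiliary variables $v,\xi\in\C^n$, put
\[
\partial_v=v_i\partial_i,\qquad D_\xi=\xi_kD^k,\qquad q=v_k\xi_k .
\]
Note that $D_\xi\partial_vF=q$. We shall meet polynomials in $(v,\xi)$ whose coefficients are functions of $z$. Divisibility of such a polynomial by $q^m$ amounts to constant linear relations among its coefficients. It can therefore be tested pointwise, and it is preserved by $\partial_k$, $\partial_{\bar k}$ and $D^k$.

\begin{prop}\label{prop: criterion}
The metric $g$ is Bochner flat if and only if $q$ divides $D_\xi^2\partial_v^2F$.
\end{prop}

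\begin{proof}
By definition, the Bochner tensor vanishes when the curvature is of pure trace type, that is,
\[
R_{i\bar kj\bar l}=g_{i\bar k}S_{j\bar l}+g_{j\bar k}S_{i\bar l}+g_{i\bar l}S_{j\bar k}+g_{j\bar l}S_{i\bar k}
\]
for some tensor $S$. As $R$ is symmetric in $i,j$ and in $\bar k,\bar l$, this says that $g(v,\bar w)$ divides $R(v,\bar w,v,\bar w)$ as a polynomial in $(v,\bar w)$. Now $D^kF_{ij}=g^{k\bar l}\partial_ig_{j\bar l}$ is the Christoffel symbol $\Gamma_{ij}^k$, and $R_{i\bar kj\bar l}=-g_{m\bar l}\,\partial_{\bar k}\Gamma^m_{ij}$. Hence the invertible substitution $\bar w_l=\xi_kg^{k\bar l}$ turns $g(v,\bar w)$ into $q$ and $R(v,\bar w,v,\bar w)$ into $-D_\xi^2\partial_v^2F$.
\end{proof}

\begin{lem}\label{lem: divisibility}
Let $P\in\C[v,\xi]$ be homogeneous of positive degree in $\xi$, and let $m\ge1$. If $q^m$ divides every $\partial P/\partial\xi_k$, then $q^{m+1}$ divides $P$. The same holds with $v$ and $\xi$ interchanged.
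\end{lem}

\begin{proof}
Euler's identity gives $P=q^mQ$ for a polynomial $Q$. Since
\[
\frac{\partial P}{\partial \xi_1}=mq^{m-1}v_1Q+q^m\frac{\partial Q}{\partial \xi_1},
\]
$q$ divides $v_1Q$. As $n\ge2$, $q$ is coprime to $v_1$, and so it divides $Q$.
\end{proof}

\begin{prop}\label{prop: analytic}
Every potential of a Bochner--K\"{a}hler metric of class $\mathcal C^2$ is real analytic.
\end{prop}

\begin{proof}
The derivatives below are classical if $g$ is $\mathcal C^4$. The last paragraph justifies them when $g$ is only $\mathcal C^2$.

Because the $D^k$ commute,
\[
\frac{\partial}{\partial\xi_k}\,D_\xi^{m+1}\partial_v^2F=(m+1)\,D^kD_\xi^m\partial_v^2F .
\]
Starting from Proposition \ref{prop: criterion}, Lemma \ref{lem: divisibility} shows that $q^2$ divides $D_\xi^3\partial_v^2F$, and then that $q^3$ divides $D_\xi^4\partial_v^2F$. The latter polynomial is only quadratic in $v$, so it is zero. In other words, all $D$-derivatives of $F_{ij}$ of order four vanish.

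If all $D$-derivatives of order $m+1$ of a function $u$ vanish, then the functions $c_\alpha=D^\alpha u/\alpha!$ with $|\alpha|=m$ are holomorphic, and all $D$-derivatives of order $m$ of $u-\sum c_\alpha F_1^{\alpha_1}\cdots F_n^{\alpha_n}$ vanish. Taking $m=3,2,1,0$ in turn, we obtain
\begin{equation}\label{eqn: cubic}
F_{ij}=\Phi_{ij}(z,F_1,\dots,F_n),
\end{equation}
where $\Phi_{ij}(z,\eta)$ is a polynomial of degree at most three in $\eta\in\C^n$ with coefficients holomorphic in $z$.

For a holomorphic germ $h(z,\eta)$ at $(0,F_1(0),\dots,F_n(0))$, put $\widehat h=h(z,F_1,\dots,F_n)$. The chain rule gives
\[
D^k\widehat h=\widehat{h_{\eta_k}}
\quad\text{and}\quad
\partial_i\widehat h=\widehat{L_ih},
\qquad\text{where }
L_i=\frac{\partial}{\partial z_i}+\Phi_{ij}\frac{\partial}{\partial\eta_j}.
\]
By the first identity, $\widehat h=0$ forces all $\eta$-derivatives of $h$ to vanish along $\eta_k=F_k(z)$, and hence forces $h=0$. The second identity then shows that the $L_i$ commute, because the $\partial_i$ do. By the holomorphic Frobenius theorem, there are germs $h_1,\dots,h_n$ with $L_ih_k=0$ and $h_k(0,\eta)=\eta_k$. Each $\widehat h_k$ is antiholomorphic, and the implicit function theorem expresses the $F_k$ as holomorphic functions of $z,\widehat h_1,\dots,\widehat h_n$. So the $F_k$ are real analytic, and therefore so is the real function $F$.

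If $g$ is only $\mathcal C^2$, just the derivation of \eqref{eqn: cubic} needs comment. We read it in the sense of distributions, and test divisibility against test functions. The $D$-derivatives of $F_{ij}$ of order at most two are continuous, since $D^kF_{ij}=\Gamma_{ij}^k$ is $\mathcal C^1$. For continuous $u$, the expressions $D^ku$ and $D^lD^ku$ are distributions of order at most one and two, because the coefficients of the $D^k$ are $\mathcal C^2$. Approximating $u$ locally uniformly by smooth functions gives $D^lD^ku=D^kD^lu$. Thus the $D$-derivatives of $F_{ij}$ up to order four are defined and symmetric in their indices. Finally, if $c$ is a distribution of order at most one with all $D^kc=0$, then $\partial_{\bar l}c=g_{k\bar l}D^kc=0$, so $c$ is a holomorphic function by Weyl's lemma. Nothing else was used.
\end{proof}

\section{Bochner--K\"{a}hler Moduli and Normal Forms}\label{sec: moduli}

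Call a real analytic potential \emph{normal} if the Taylor series of $F-|z|^2$ contains only terms of bidegree $(k,l)$ in $(z,\bar z)$ with $k,l\ge2$. We include a proof of the following classical fact \cite{Bo}.

\begin{lem}\label{lem: normal}
A real analytic K\"{a}hler potential can be made normal by adding a pluriharmonic function and changing the holomorphic coordinates centred at $0$. If $F$ and $\tilde F$ are normal, and $\phi$ is a germ of a holomorphic isometry from the metric of $F$ to that of $\tilde F$ with $\phi(0)=0$, then $\phi$ is a unitary linear map and $F=\tilde F\circ\phi$.
\end{lem}

\begin{proof}
Remove the terms of bidegrees $(k,0)$ and $(0,k)$, and make $g_{i\bar\jmath}(0)=\delta_{ij}$ by a linear change. The terms of degree one in $\bar z$ now add up to $z^*\psi(z)$, where $\psi(z)=z+O(|z|^2)$ is holomorphic. The function $F-|\psi|^2$ has no terms of degree less than two in $\bar z$. Being real, it has none of degree less than two in $z$. So $F$ is normal in the coordinates $\psi$.

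In the second statement, $F-\tilde F\circ\phi$ is pluriharmonic and has no terms of bidegree $(k,0)$ or $(0,k)$, so it vanishes. Its terms of degree one in $\bar z$ give $z=U^*\phi(z)$, where $U=\phi'(0)$. Hence $U$ is unitary and $\phi(z)=Uz$.
\end{proof}

The second application of Lemma \ref{lem: divisibility} limits the ways in which two normal potentials can differ.

\begin{prop}\label{prop: moduli}
Let $F$ and $\tilde F$ be normal Bochner--K\"{a}hler potentials that agree in all degrees less than $d$, where $d\ge4$. Then the part $G$ of degree $d$ of $F-\tilde F$ is divisible by $|z|^{2(d-3)}$. Consequently,
\[
G=\begin{cases}
|z|^2\,z^*Yz\ \text{ with $Y$ Hermitian}, & d=4,\\
|z|^4\,(z^*b+b^*z)\ \text{ with $b\in\C^n$}, & d=5,\\
c\,|z|^6\ \text{ with $c\in\mathbb R$}, & d=6,\\
0, & d\ge7.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $\tilde D_\xi$ be the operator belonging to $\tilde F$, and put $\bar\partial_\xi=\xi_k\partial_{\bar k}$. The coefficients of $D_\xi-\bar\partial_\xi$ are $O(|z|^2)$. Those of $D_\xi-\tilde D_\xi$ are $O(|z|^{d-2})$, so those of $D_\xi^2-\tilde D_\xi^2$ are $O(|z|^{d-3})$. Therefore
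\begin{align*}
D_\xi^2\partial_v^2F-\tilde D_\xi^2\partial_v^2\tilde F
&=D_\xi^2\partial_v^2(F-\tilde F)+(D_\xi^2-\tilde D_\xi^2)\partial_v^2\tilde F\\
&=\bar\partial_\xi^2\partial_v^2G+O(|z|^{d-3}).
\end{align*}
By Proposition \ref{prop: criterion}, $q$ divides every Taylor coefficient of the left side. Hence $q$ divides $\bar\partial_\xi^2\partial_v^2H$ for each bihomogeneous component $H(z,\bar z)$ of $G$.

Let $(k,l)$ be the bidegree of $H$, so that $k,l\ge2$ and $k+l=d$, and put $P_{s,t}=\partial_v^s\bar\partial_\xi^tH$. Since
\[
\frac{\partial P_{s+1,t}}{\partial v_j}=(s+1)\,\partial_jP_{s,t}
\qquad\text{and}\qquad
\frac{\partial P_{s,t+1}}{\partial \xi_j}=(t+1)\,\partial_{\bar\jmath}P_{s,t},
\]
Lemma \ref{lem: divisibility} supplies one more factor $q$ at each of the $d-4$ steps from $P_{2,2}$ to $P_{k,l}$. So $q^{d-3}$ divides $P_{k,l}=k!\,l!\,H(v,\xi)$. Setting $(v,\xi)=(z,\bar z)$ proves the first claim.

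The quotient $G/|z|^{2(d-3)}$ is a real homogeneous polynomial of degree $6-d$, and it has bidegree $(1,1)$ when $d=4$. This gives the four cases.
\end{proof}

\section{The Canonical Bochner--K\"{a}hler Potentials}\label{sec: potentials}

In this section we show that \eqref{eqn: potential} realises all the freedom left by Proposition \ref{prop: moduli}, and so prove the theorem stated in the introduction.

\begin{theorem}\label{thm: main}
Let $F$ be a continuous real function near a point $p$ of a complex manifold of dimension $n\ge2$. Then $F$ is a potential of a Bochner--K\"{a}hler metric of class $\mathcal C^2$ near $p$ if and only if, after the addition of a pluriharmonic function, it vanishes at $p$ and satisfies \eqref{eqn: potential} in some holomorphic coordinates centred at $p$, for a matrix \eqref{eqn: matrix} subject to the three conditions listed there. The germ of the Bochner--K\"{a}hler structure at $p$ determines this matrix.
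\end{theorem}

We first study the equation without normalising its parameters.

\begin{prop}\label{prop: models}
Let $A$ be given by \eqref{eqn: matrix}, with any Hermitian $X$, any $a\in\C^n$ and any $r\in\mathbb R$. Then \eqref{eqn: potential} has a unique germ of a continuous real solution $F^A$ with $F^A(0)=0$. It is a normal Bochner--K\"{a}hler potential, and
\begin{equation}\label{eqn: expansion}
\begin{aligned}
F^A={}&|z|^2-2|z|^2\,z^*Xz-2|z|^4(z^*a+a^*z)\\
&+\tfrac23r|z|^6+4|z|^2(z^*Xz)^2+2|z|^4\,z^*X^2z+O(|z|^7).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Put
\[
B=2\I A,\qquad
f=\begin{bmatrix}1\\z\\0\end{bmatrix},\qquad
J=\begin{bmatrix}0&0&\frac{\I}{2}\\0&\mathrm I&0\\-\frac{\I}{2}&0&0\end{bmatrix},\qquad
\rho(z,t)=f^*J\e^{tB}f,
\]
so that \eqref{eqn: potential} reads $\rho(z,F)=0$. The matrices $J$ and $JB$ are Hermitian, so $\rho$ is real for real $t$. From
\[
Af=\begin{bmatrix}-2\I a^*z\\ \I Xz\\1\end{bmatrix}
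\qquad\text{and}\qquad
A^2f=\begin{bmatrix}r+2a^*Xz\\ a-X^2z\\-2\I a^*z\end{bmatrix}
\]
we find
\[
\rho=|z|^2-(1+2z^*Xz)\,t-2(z^*a+a^*z-z^*X^2z)\,t^2+\big(\tfrac23r+O(|z|)\big)t^3+O(t^4).
\]
The implicit function theorem gives the unique solution $F=F^A$, which is real analytic, and substitution gives \eqref{eqn: expansion}. The equation shows that $F$ is $|z|^2$ times a unit, and that $F-|z|^2$ lies in the ideal generated by $(z^*Xz)F$ and $F^2$. Hence $F$ is normal, and in particular it is a K\"{a}hler potential near $0$.

To prove Bochner flatness, consider the nowhere vanishing row vector $\lambda=f^*J\e^{FB}$. Write $F_v=\partial_vF$ and $f_v=\partial_vf$. Since $f^*$ is antiholomorphic, $\partial_v\lambda=F_v\lambda B$. Differentiating $\lambda f=0$ twice gives
\begin{gather}
\lambda\,(f_v+F_vBf)=0,\label{eqn: first}\\
\lambda\,\big((\partial_v^2F)Bf+2F_vBf_v+F_v^2B^2f\big)=0.\label{eqn: second}
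\end{gather}
The last entry of $Bf$ is $2\I$, so $f,\partial_1f,\dots,\partial_nf,Bf$ is a holomorphic frame of $\C^{n+2}$. By \eqref{eqn: first}, $\lambda$ is a non-zero multiple of the row vector $\mu$ that takes the values $0,-F_1,\dots,-F_n,1$ on this frame. The entries of $\mu$ are affine in $F_1,\dots,F_n$ with holomorphic coefficients, so $D_\xi^2\mu=0$. With $\alpha=\mu Bf_v$ and $\beta=\mu B^2f$, equation \eqref{eqn: second} becomes
\begin{equation}\label{eqn: model cubic}
\partial_v^2F=-2F_v\alpha-F_v^2\beta,
\qquad\text{where } D_\xi^2\alpha=D_\xi^2\beta=0 .
\end{equation}
As $D_\xi F_v=q$, we conclude that
\[
D_\xi^2\partial_v^2F=-q\,(4D_\xi\alpha+4F_vD_\xi\beta+2q\beta),
\]
and Proposition \ref{prop: criterion} applies.
\end{proof}

The proof of Bochner flatness did not use $F(0)=0$. It covers any other branch of \eqref{eqn: potential} that is a K\"{a}hler potential.

\begin{proof}[Proof of Theorem \ref{thm: main}]
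Sufficiency is contained in Proposition \ref{prop: models}.

For necessity, let $F$ be a Bochner--K\"{a}hler potential. By Proposition \ref{prop: analytic} and Lemma \ref{lem: normal}, we may take it to be real analytic and normal. It then agrees with every $F^A$ in degrees less than four. We now apply Proposition \ref{prop: moduli} to $F$ and $F^A$, and use \eqref{eqn: expansion}. The case $d=4$ lets us choose $X$ so that they agree in degree four. The case $d=5$ then lets us choose $a$, and the case $d=6$ lets us choose $r$, so that they agree in degrees five and six. No choice disturbs the lower degrees. By the case $d\ge7$ and induction, they agree in every degree, and so $F=F^A$.

Equation \eqref{eqn: potential} is unchanged if, for a unitary matrix $U$, we replace $z$ by $Uz$ and
\begin{equation}\label{eqn: action}
(X,a,r)\quad\text{by}\quad(UXU^*,Ua,r).
\end{equation}
We use this to diagonalise $X$ with its eigenvalues in decreasing order. Within each eigenspace, we then rotate the component of $a$ to a non-negative multiple of the first basis vector. Now $A$ satisfies the three conditions.

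For uniqueness, suppose that $F^A$ and $F^{\tilde A}$ define isomorphic germs. By Lemma \ref{lem: normal}, $F^A(z)=F^{\tilde A}(Uz)$ for a unitary $U$. Comparing degrees four, five and six in \eqref{eqn: expansion} shows that the two sets of parameters are related by \eqref{eqn: action}. This action preserves $r$, the eigenvalues of $X$ with their multiplicities, and the length of the component of $a$ in each eigenspace. Under the three conditions these data determine the matrix, so $\tilde A=A$.
\end{proof}

\section{Two Special Cases}\label{sec: examples}

\subsection{Constant holomorphic sectional curvature}
For $a=0$, $X=\tau\mathrm I$ and $r=-\tau^2\ne0$, equation \eqref{eqn: potential} reads $\sinh(2\tau F)=2\tau\e^{-2\tau F}|z|^2$; compare \cite[Section 5]{KSS}. Its solution is
\[
F=\frac1{4\tau}\ln(1+4\tau|z|^2)=|z|^2-2\tau|z|^4+\tfrac{16}3\tau^2|z|^6+\cdots.
\]
Here \eqref{eqn: cubic} is $F_{ij}=-4\tau F_iF_j$, and $D_\xi^2\partial_v^2F=-8\tau q^2$. The series agrees with \eqref{eqn: expansion}. It confirms the sign of the term $\frac23r|z|^6$, which is opposite to the sign in the expansion quoted in \cite[Section 3]{KSS}.

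\subsection{Complex dimension one}
For $n=1$ the Bochner tensor always vanishes. The usual substitute is the condition $D^4F_{11}=0$, with $D=D^1$. It says that the $(1,0)$-gradient of the Gauss curvature is holomorphic, and it characterises rigid spheres in $\C^2$; see \cite{ES,IM}. With this definition, Theorem \ref{thm: main} holds for smooth potentials by the same proof, and Lemma \ref{lem: divisibility} is not needed.

Indeed, the proof of Proposition \ref{prop: analytic} used the lemma only to reach this condition, and $F^A$ satisfies the condition by \eqref{eqn: model cubic}. In Proposition \ref{prop: moduli}, the coefficients of $D^4-\tilde D^4$ are $O(|z|^{d-5})$, so the comparison of lowest terms gives $\partial_{\bar1}^4\partial_1^2G=0$. As $G$ is real, it contains only monomials $z^k\bar z^l$ with $k,l\in\{2,3\}$, and the same four cases follow.

\end{document}
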